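# On the Simulation of Sentential Decision Diagrams by Unambiguous OBDDs: A One-Pass Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollig and Buttkus proved that every sentential decision diagram (SDD), and more generally every structured deterministic DNNF, has an equivalent unambiguous nondeterministic ordered binary decision diagram (OBDD) of quasipolynomial size. We give a short proof with the same bounds. The circuit is traversed once, from the leaves to the root. Each conjunction is replaced by a copy of the finished diagram of its left child, followed by the diagram of its right child. One invariant gives the variable ordering, the equivalence, and the unambiguity together, and a one-line recurrence gives the size.

## 1 Introduction

A basic question in knowledge compilation is what it costs to translate one representation of Boolean functions into another [DM02]. SDDs [Dar11] generalize OBDDs by arranging the variables in a tree instead of a list, and they can be exponentially smaller [Bov16]. The main theorem of Bollig and Buttkus [BB18] says that the gap becomes quasipolynomial if the OBDD may make unambiguous nondeterministic choices. This paper simplifies its proof.

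**Contribution and related work.** The theorem turns a structured DNNF with $N$ nodes into a nondeterministic OBDD with at most $N\cdot 2^{\log^2 N}$ nodes, which is unambiguous if the circuit is deterministic. Theorem 1 gives the precise bounds.

The proof in [BB18] describes the whole diagram at once. Its nodes are pairs of a circuit node and a set of so-called light edges, and it has three kinds of edges. Its properties must then be recovered from this description:

- the ordering, by a maximal counterexample;
- the equivalence, by two inductions translating between accepting paths and certificates;
- the unambiguity, by showing that this translation is one-to-one.

This takes nine lemmas and three appendices, and refers to [BL15] for two steps. We know of no other proof of the theorem. The later account in [ACMS20] relies on the same construction.

We avoid these arguments by copying a subcircuit only *after* it has been converted. What is copied is then already a correct diagram, and we never need to know where its nodes came from. Sets of light edges and certificates do not appear. The three arguments above are replaced by Lemma 1, whose only nontrivial case is the concatenation of two diagrams. No normal form is needed beyond the removal of constants.

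The underlying ideas are due to others. Stacking a copy of the lighter child on the heavier one, and the halving argument for the size, come from Beame, Li, Roy, and Suciu [BLRS13]. They were extended to DNNFs by Beame and Liew [BL15] and by Razgon [Raz15]. Choosing the lighter side once per node of the variable tree is the idea of [BB18], and the diagram we obtain is essentially theirs. Evaluating a circuit with sums and products is standard in model counting [Dar01]. Our contribution is the shorter argument.

Two stepwise constructions for more restricted circuits are close in spirit. Calì and Razgon [CR25] remove conjunctions iteratively from certain decision-DNNFs. Berkholz, Micun, and Razgon [BMR26] convert tree decision diagrams into OBDDs by a recursion over the variable tree. They use that an input activates exactly one gate per tree node. Structured DNNFs lack this property, and tree decision diagrams can be exponentially larger than SDDs.

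**Remarks.** The same proof gives an ordering that depends only on the variable tree, and it covers unstructured DNNFs. The other principal result of [BB18] is a simulation in the opposite direction. For completeness we include a short proof of it, using their construction.

**Organization of the paper.** Section 2 fixes the notation. Section 3 contains the entire proof of the main theorem. Section 4 gives the two variants, and Section 5 treats the opposite direction. Logarithms have base 2.

## 2 Preliminaries

For a node $u$ of a directed acyclic graph $\mathcal G$, let $\mathcal G_u$ be the subgraph reachable from $u$. The size $|\mathcal G|$ is the number of nodes. In a circuit or diagram, $f_u$ is the function represented at $u$, and $\mathrm{vars}(u)$ is the set of variables occurring in $\mathcal G_u$.

### 2.1 Binary decision diagrams

**Definition 1.** A *nondeterministic binary decision diagram* is a directed acyclic graph with a source, a 0-sink, and a 1-sink. Every inner node is either a *decision node*, which tests a variable and has a 0-edge and a 1-edge, or an *$\vee$-node*, which has one or more unlabeled outgoing edges.

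An *accepting path* for an input $b$ leads from the source to the 1-sink and agrees with $b$ at all decision nodes. The diagram has value 1 on $b$ iff such a path exists. It is *unambiguous* if no input has two accepting paths.

The diagram is an *$\vee$-OBDD* for an ordering $\pi$ if the variables tested along each path are strictly increasing in $\pi$. It is an *$\vee$-FBDD* if they are pairwise distinct.

### 2.2 Decomposable negation normal forms

**Definition 2.** Consider a circuit whose leaves are literals or constants, with $\vee$-nodes of arbitrary fan-in and $\wedge$-nodes $u$ with two children $u_l,u_r$. Edges point from parents to children. The circuit is a *DNNF* if $\mathrm{vars}(u_l)\cap\mathrm{vars}(u_r)=\emptyset$ at every $\wedge$-node. It is *deterministic* if no input satisfies two children of the same $\vee$-node.

**Definition 3** ([PD08, Dar11]). A *vtree* $T$ is a full binary tree whose leaves are the variables. A DNNF *respects* $T$, and is then called *structured*, if for every $\wedge$-node $u$ there is a node $v$ of $T$ with children $v_l,v_r$ such that
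$$\mathrm{vars}(u_l)\subseteq \mathrm{vars}(v_l)\quad\text{and}\quad \mathrm{vars}(u_r)\subseteq \mathrm{vars}(v_r).$$

An *SDD* respecting $T$ is a constant, a literal over $T$, or a circuit $\bigvee_i (p_i\wedge s_i)$ of the following form. For some inner node $v$ of $T$, the $p_i$ are SDDs respecting $T_{v_l}$ and the $s_i$ are SDDs respecting $T_{v_r}$. Moreover, the $p_i$ form a *partition*: each is satisfiable, and every input satisfies exactly one of them.

In particular, an SDD is a deterministic structured DNNF.

In Sections 3 and 4 we adopt two conventions of [BB18].

1. Constants are propagated away. This adds no nodes and preserves structure and determinism. We ignore the trivial case that only a constant remains.
2. A literal is regarded as a decision node whose edges lead to the two sinks. The sinks count as nodes of the circuit.

Now $\mathrm{vars}(u_l)$ and $\mathrm{vars}(u_r)$ are nonempty. Hence the node $v$ in Definition 3 is the lowest common ancestor of $\mathrm{vars}(u)$ in $T$. It is called the *decomposition node* of $u$.

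For an input $b$, let $\#_u(b)$ be the integer computed at $u$ when literals take their values in $\{0,1\}$, $\vee$-nodes add, and $\wedge$-nodes multiply. By induction from the leaves,
$$\#_u(b)>0\iff f_u(b)=1,\qquad\text{and}\qquad \#_u(b)\le 1\ \text{ in a deterministic circuit.}\tag{1}$$
The second part holds because at most one summand at each $\vee$-node is positive.

## 3 Simulating Structured DNNFs by Nondeterministic OBDDs

Throughout this section $\mathcal D$ is a DNNF respecting a vtree $T$. It has $N$ nodes, of which $M$ are $\wedge$-nodes. Let $\pi$ list the leaves of $T$ from left to right. At every $\wedge$-node $u$, all of $\mathrm{vars}(u_l)$ then precedes all of $\mathrm{vars}(u_r)$.

### 3.1 Main idea and simulation

Only the $\wedge$-nodes prevent $\mathcal D$ from being an $\vee$-OBDD. To evaluate $u_l\wedge u_r$, we run the diagram for $u_l$ and, if it accepts, continue at $u_r$. The diagram for $u_l$ has to be copied because its exit changes. The diagram for $u_r$ can be shared.

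**Simulation 1.** Visit the inner nodes of $\mathcal D$, children before parents. Leave literals and $\vee$-nodes unchanged. At an $\wedge$-node $u$ do the following.

1. Make a fresh copy $K_u$ of the inner nodes currently reachable from $u_l$, with their outgoing edges. Copied edges into the 0-sink keep their target. Copied edges into the 1-sink go to $u_r$ instead.
2. Turn $u$ into an $\vee$-node whose only successor is the copy of $u_l$.

Let $\mathcal F$ be the final graph. The output is $\mathcal F_{\mathrm{root}}$, the part reachable from the root of $\mathcal D$.

Once a node has been visited, no $\wedge$-node is reachable from it, so the graph below it never changes again. Thus $K_u$ is a copy of the inner nodes of the final graph $\mathcal F_{u_l}$.

### 3.2 Correctness and size

**Lemma 1.** *For each inner node $u$ of $\mathcal D$, the graph $\mathcal F_u$ is an $\vee$-OBDD for $\pi$. It tests only variables from the set $\mathrm{vars}(u)$ of $\mathcal D$, and it has exactly $\#_u(b)$ accepting paths for every input $b$.*

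**Proof.** We use induction along the visiting order. The claim is clear for a literal. If $u$ is an $\vee$-node of $\mathcal D$, a path from $u$ is an edge to a child followed by a path from that child. So the ordering is kept, and the numbers of accepting paths add up.

Let $u$ be an $\wedge$-node of $\mathcal D$. A path from $u$ first runs through $K_u$, where it follows a path of $\mathcal F_{u_l}$. It continues in $\mathcal F_{u_r}$ exactly when that path would enter the 1-sink. Hence there is no cycle, and the path tests an increasing sequence from $\mathrm{vars}(u_l)$ followed by an increasing sequence from $\mathrm{vars}(u_r)$. The combined sequence is increasing. An accepting path is a pair of accepting paths of $\mathcal F_{u_l}$ and $\mathcal F_{u_r}$, so there are $\#_{u_l}(b)\cdot\#_{u_r}(b)=\#_u(b)$ of them. $\square$

Call the edges $(w,w_l)$ leaving $\wedge$-nodes $w$ *left edges*. Let $\ell(u)$ be the largest number of left edges on a path of $\mathcal D$ starting at $u$.

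**Lemma 2.** *For each inner node $u$ of $\mathcal D$ we have $|\mathcal F_u|\le N(M+1)^{\ell(u)}$.*

**Proof.** Every node of $\mathcal F_u$ lies in $\mathcal D_u$ or in $K_w$ for an $\wedge$-node $w$ of $\mathcal D_u$. If $\ell(u)=0$, there is no such $w$. Otherwise, each such $w$ has $|K_w|\le|\mathcal F_{w_l}|$ and $\ell(w_l)\le \ell(u)-1$. Induction on $\ell(u)$ gives
$$|\mathcal F_u|\le N+M\cdot N(M+1)^{\ell(u)-1}\le N(M+1)^{\ell(u)}.\qquad\square$$

### 3.3 Choosing the variable ordering

We may exchange the children of a vtree node $v$ if we also exchange the children of all $\wedge$-nodes with decomposition node $v$. This preserves all functions, determinism, and the fact that the circuit respects the vtree.

Let $m(v)$ be the number of $\wedge$-nodes whose decomposition node lies in $T_v$. Exchange the children of $v$ whenever $m(v_l)>m(v_r)$. The left edges are now the *light edges* of [BB18], and $\pi$ is their ordering $\pi(\mathcal D,T)$. Let $L=\ell(\mathrm{root})$ be the largest number of light edges on a path.

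**Lemma 3.** $2^L\le M+1$.

**Proof.** Suppose a path uses the left edge of an $\wedge$-node $u$ with decomposition node $v$. Since $u$ is counted in $m(v)$ but in neither $m(v_l)$ nor $m(v_r)$,
$$m(v)+1\ \ge\ m(v_l)+m(v_r)+2\ \ge\ 2\,(m(v_l)+1).$$
Every later $\wedge$-node on the path has all its variables in $T_{v_l}$, so its decomposition node lies in $T_{v_l}$. Thus each left edge at least halves the quantity $m(\cdot)+1$. This quantity starts at no more than $M+1$ and never falls below 1. $\square$

**Theorem 1** ([BB18, Theorem 2, Lemma 4, and Proposition 2]). *Let $\mathcal D$ be a DNNF respecting a vtree $T$, with $N$ nodes, $M$ $\wedge$-nodes, and at most $L$ light edges on a path, where $L$ is attained. Then $\mathcal D$ has an equivalent $\vee$-OBDD for the ordering $\pi(\mathcal D,T)$ of size at most*
$$N(M+1)^L\le N\cdot 2^{\log^2N}.$$
*If $\mathcal D$ is deterministic, in particular if it is an SDD, this $\vee$-OBDD is unambiguous. It can be constructed in time $O(EM^L)$, where $E$ is the number of nodes and edges of the input $(\mathcal D,T)$.*

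**Proof.** Take $\mathcal F_{\mathrm{root}}$. Lemma 1 and (1) give the ordering, the equivalence, and the unambiguity. Lemmas 2 and 3 give the size, since $M+1\le N$.

It remains to bound the time. One bottom-up pass picks a variable below each node of $\mathcal D$. The decomposition node of $u$ is the lowest common ancestor of the variables picked for $u_l$ and $u_r$. Such queries take constant time after linear preprocessing [HT84], so the exchanges take time $O(E)$. Each $K_w$ is made by one graph search. The count in Lemma 2, applied to nodes and edges together, bounds the total size of all copies by $E(M+1)^L$. This is $O(EM^L)$ because $L\le M$. $\square$

In [BB18] the time is written as $O(NM^L)$. Since fan-in is unbounded, $N$ has to be read there as the input length.

## 4 Two Variants of the Simulation

Lemmas 1 and 2 do not depend on how the children were arranged. Arranging them by numbers of leaves, as is done for tree decision diagrams in [BMR26], makes the ordering independent of the circuit.

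**Corollary 1.** *For every vtree $T$ with $n$ leaves there is an ordering $\pi_T$ with the following property. Every (deterministic) DNNF respecting $T$, with $N$ nodes and $M$ $\wedge$-nodes, has an equivalent (unambiguous) $\vee$-OBDD for $\pi_T$ of size at most $N(M+1)^{\lfloor\log n\rfloor}$.*

**Proof.** At every node of $T$, put the child with fewer leaves on the left. In the proof of Lemma 3 each left edge now at least halves the number of leaves, so $2^{\ell(\mathrm{root})}\le n$. Apply Lemmas 1 and 2 and (1). $\square$

**Corollary 2** ([BL15, Raz15], [BB18, Proposition 1]). *Every (deterministic) DNNF with $N$ nodes has an equivalent (unambiguous) $\vee$-FBDD of size at most $N\cdot2^{\log^2N}$.*

**Proof.** Let $m(u)$ now count the $\wedge$-nodes of $\mathcal D_u$, and arrange $m(u_l)\le m(u_r)$ at each $\wedge$-node. By decomposability, $\mathcal D_{u_l}$ and $\mathcal D_{u_r}$ share no inner node. Hence $m(u)+1\ge2(m(u_l)+1)$, and so $2^{\ell(\mathrm{root})}\le M+1$. Lemma 2 does not use the vtree. The proof of Lemma 1 holds with "pairwise distinct" in place of "increasing". $\square$

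## 5 Simulating Unambiguous Nondeterministic OBDDs by SDDs

This section is independent of the previous two. The construction and the vtree, including its auxiliary variables, are those of [BB18]. Joining the two given diagrams into one lets us read off the required partitions directly.

**Theorem 2** ([BB18, Theorem 1]). *Suppose $f$ and $\overline f$ have unambiguous $\vee$-OBDDs for the ordering $x_1,\dots,x_n$, of total size $S$. Then $f$ has an SDD of size at most $S^2$.*

**Proof.** Identify the corresponding sinks of the two diagrams and join their sources by a new $\vee$-node. In the resulting diagram $\mathcal G$, every input has exactly one accepting path.

Let $h_1,\dots,h_n$ be auxiliary variables. Writing a vtree as a pair of its left and right subtrees, define
$$T_i=(T_i',h_i),\qquad T_i'=(x_i,T_{i+1})\ \text{ for } i<n,\qquad T_n'=x_n.$$
We build an SDD $C_u$ for $f_u$ at every node $u$ reachable from the source. If $f_u$ is constant, $C_u$ is that constant. Otherwise let $x_i$ be the first variable in $\mathrm{vars}(u)$. We proceed by decreasing $i$, and for each $i$ we treat decision nodes before $\vee$-nodes.

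Let $u$ be a decision node with successors $u_0,u_1$. If $i=n$, then $C_u$ is a literal. Otherwise put $C_u=(\overline{x}_i\wedge C_{u_0})\vee(x_i\wedge C_{u_1})$. In both cases $C_u$ respects $T_i'$.

Let $u$ be an $\vee$-node. A path from the source to $u$ tests only variables before $x_i$, so it agrees with some assignment $\beta$ to $x_1,\dots,x_{i-1}$. Call a node *late* if it is a sink or tests some $x_j$ with $j\ge i$. Let $R$ be the set of nodes that are the first late node on some path from the source agreeing with $\beta$.

Fix an assignment $\gamma$ to $x_i,\dots,x_n$. A node $w\in R$ satisfies $f_w(\gamma)=1$ iff it is the first late node on an accepting path for $(\beta,\gamma)$. Exactly one node of $R$ has this property. Hence the satisfiable functions $f_w$, $w\in R$, form a partition.

Let $Q$ be the set of late nodes reachable from $u$ through $\vee$-nodes only. Then $Q\subseteq R$ and $f_u=\bigvee_{w\in Q}f_w$. Put $c_w=1$ for $w\in Q$ and $c_w=0$ otherwise. Each $C_w$ with $w\in R$ has already been built and respects $T_i'$. Therefore
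$$C_u=\bigvee_{w\in R,\ f_w\not\equiv0}(C_w\wedge c_w)$$
is an SDD for $f_u$ respecting $T_i$.

Each of the at most $S-3$ inner nodes of $\mathcal G$ contributes at most $S+1$ gates, and the two constants are shared. The SDD built at the source of the diagram for $f$ is the required one. $\square$

## Concluding Remarks

An SDD $\bigvee_i(p_i\wedge s_i)$ is negated by negating the $s_i$ recursively. This keeps the vtree and at most doubles the size. By Corollary 1, a polynomial-size SDD for $f$ therefore gives unambiguous $\vee$-OBDDs of quasipolynomial size for both $f$ and $\overline f$, with a common ordering. So the hypothesis of Theorem 2 is also necessary, up to a quasipolynomial loss.
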